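\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,stmaryrd,enumitem}

\newcommand{\ML}{Martin-L\"of}
\newcommand{\uE}{\overline{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\cyl}[1]{\llbracket#1\rrbracket}
\newcommand{\ind}[1]{\mathbb{I}_{\cyl{#1}}}
\newcommand{\half}{\frac12}
\newcommand{\Ic}{\mathcal{I}_{\mathrm{c}}}
\DeclareMathOperator{\dfc}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Which forecasts can make a path random?]{Randomness and imprecision: which forecasts can make a path random?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of interval forecasts can make one and the same binary sequence {\ML} random.
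For computable non-degenerate intervals, the only constraints are the obvious ones: the family is non-empty and increasing, and any two of its members intersect.
In particular, a sequence can be random for \([0,\half]\) and for \([\half,1]\) without being random for any interval inside \((0,1)\), so there need be no smallest interval, not even approximately.
This settles, in its strongest form, a problem of De Cooman and De Bock.
We also determine how compressible a sequence can be if it is random for both \([0,\half]\) and \([\half,1]\).
Its deficiency \(n-K(\omega_{1:n})\) is \(O(\sqrt{n\log\log n})\), this order is attained, and the deficiency can eventually stay above a recursive non-decreasing function \(d\) if and only if \(\sum_nd(n)^2/n^2<\infty\).
Hence single-sided enumerable betting strategies succeed on every sequence of effective Hausdorff dimension less than one, which answers a question of Barmpalias and Liu.
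\end{abstract}

\maketitle

\section{Introduction}
De Cooman and De Bock \cite{CB} have extended algorithmic randomness by allowing the forecasts for the outcomes in a binary sequence, or \emph{path}, to be closed intervals of probabilities.
De Cooman, Persiau and De Bock \cite{CPB} have since shown that the resulting notion of {\ML} randomness keeps its familiar features: under mild conditions, supermartingales and tests lead to the same random paths, and there is a universal one of each.
But intervals also raise a new question.
Every path is random for \([0,1]\), and it stays random when an interval is widened.
So we want to know \emph{for which} intervals a path is random, and whether there is a smallest one that could serve as its imprecise probability.

For computable, Schnorr and weak {\ML} randomness, these intervals form a filter \cite[Props.~31--33]{CB}, and their intersection is the smallest interval for which the path is \emph{almost} random \cite{PBC}.
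For {\ML} randomness, the filter property is posed as an open problem in Ref.~\cite{CB}.

Here, we describe all the possibilities.
A family of computable non-degenerate intervals is the family for which some path is {\ML} random if and only if it is non-empty and increasing and any two of its members intersect (Theorem~\ref{thm:classification}).
So randomness for several overlapping intervals never implies randomness for a further interval, unless that interval includes one of them.
For instance, there is a path that is random for \([0,\half]\) and for \([\half,1]\), but not for \([\epsilon,1-\epsilon]\), however small \(\epsilon>0\) is.
The same method shows when countably many non-stationary forecasting systems can together enforce randomness for a precise one: if their widths depend only on time, this happens only when one of them does so alone (Theorem~\ref{thm:splitting}).

We then ask how far from fair-coin randomness a path can be when it is random for both \([0,\half]\) and \([\half,1]\).
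These are exactly the paths on which no \emph{single-sided} lower semicomputable supermartingale succeeds, that is, none that always favours the same outcome.
Barmpalias, Fang and Lewis-Pye \cite{BFL} proved that such paths have effective Hausdorff dimension at least \(\half\), and that \(\half\) is the right threshold for effective mixtures of computable single-sided martingales.
Barmpalias and Liu \cite{BL,BL2} asked whether, for general single-sided supermartingales, the dimension can be less than one.
We show that it cannot, and find the true scale of the phenomenon: the number of bits that can be saved in describing the first \(n\) outcomes obeys a law of the iterated logarithm and an exact integral test (Theorem~\ref{thm:rates}).

What do we owe to earlier work?
Muchnik \cite{M} discovered that a non-random path can defeat all lower semicomputable supermartingales that bet only in even rounds, and all those that bet only in odd rounds.
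The closest result to ours is due to Barmpalias and Liu \cite{BL}, who proved the analogue for single-sided supermartingales, and for several other classes.
Translated into forecasts, it gives a path that is random for \([0,\half]\) and \([\half,1]\) but not for \(\half\).
It therefore already refutes the filter property in its bare form, although we have not seen this pointed out.
We borrow from them the use of nested finite games, and the insight that several gamblers must pay for any variance in the way they share their task.
Their games measure sets with the fair-coin measure, and do not address imprecise target forecasts or the approximate problem.
The main new ingredient in the classification is a self-improvement argument that works for non-additive upper probabilities.
Our use of square roots of capital and of affinities goes back to Kakutani \cite{Ka} and Vovk \cite{V}.

The argument is arranged as follows.
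Section~\ref{sec:prelim} collects the notions and results we need.
We solve a finite game in Section~\ref{sec:game}, and use it to construct paths in Section~\ref{sec:paths}.
Section~\ref{sec:classification} contains the classification and its non-stationary counterpart.
Section~\ref{sec:rates}, on compressibility, relies only on Section~\ref{sec:prelim}.

\section{Forecasting systems, supermartingales and randomness}\label{sec:prelim}

\subsection{Forecasting systems and supermartingales}
We follow the terminology of Ref.~\cite{CPB}.
A \emph{path} is an infinite binary sequence \(\omega\), and a \emph{situation} is a finite one.
We write \(\square\) for the empty situation, \(\lvert s\rvert\) for the length of \(s\), and \(\omega_{1:n}\) for the first \(n\) outcomes of \(\omega\).
A situation \(t\) \emph{follows} \(s\), written \(t\sqsupseteq s\), if \(s\) is a prefix of \(t\).
A \emph{partial cut} is a set of pairwise incomparable situations.
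We let \(\cyl{s}\) be the set of paths through \(s\), with indicator \(\ind{s}\), and \(\cyl{A}=\bigcup_{s\in A}\cyl{s}\).

An \emph{interval forecast} is a non-empty closed interval \(I\subseteq[0,1]\) of probabilities for the outcome \(1\).
Its upper expectation is \(\uE_I(f)=\max_{p\in I}[pf(1)+(1-p)f(0)]\).
A \emph{forecasting system} \(\varphi\) assigns an interval forecast \(\varphi(s)\) to each situation \(s\), and we identify \(I\) with the system that is constantly \(I\).
A system is \emph{precise} if its values are singletons, \emph{non-degenerate} if it never takes the value \(\{0\}\) or \(\{1\}\), and \emph{computable} if its endpoints are computable functions of \(s\).
Inclusions between systems are meant situation by situation.
For a precise system \(\pi\), we write \(P^\pi(t\vert s)\) for the probability of going from \(s\) to \(t\sqsupseteq s\).

A \emph{supermartingale} for \(\varphi\) is a real map \(M\) on situations such that \(\uE_{\varphi(s)}(M(s\,\cdot))\leq M(s)\) for all \(s\).
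All supermartingales in this paper are non-negative, and those with \(M(\square)=1\) are \emph{test supermartingales}.
By Jensen's inequality, \(\sqrt M\) is a supermartingale whenever \(M\) is.

\subsection{Upper expectations}
For a real function \(g\) on paths that depends on finitely many outcomes, the upper expectation \(\uE^\varphi(g\vert s)\) is found by backward recursion.
It is the value of \(g\) if \(g\) is constant on \(\cyl{s}\), and it always satisfies
\[
\uE^\varphi(g\vert s)=\uE_{\varphi(s)}\bigl(\uE^\varphi(g\vert s\,\cdot)\bigr).
\]
It extends to all bounded \(g\) as a monotone, subadditive and non-negatively homogeneous functional that is continuous along increasing sequences \cite[Sec.~2]{CPB}.
The corresponding upper probability \(\uP^\varphi\) is therefore countably subadditive.

Backward induction gives three facts about functions of finitely many outcomes.
\begin{enumerate}[label=\upshape U\arabic*.,ref=\upshape U\arabic*,leftmargin=*]
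\item\label{U1} If \(M\) is a supermartingale for \(\varphi\), \(A\) is a finite partial cut of situations following \(s\), and \(\pi\subseteq\varphi\) is precise, then
\[
M(s)\geq\uE^\varphi\Bigl(\sum_{t\in A}M(t)\ind{t}\Bigm\vert s\Bigr)\geq\sum_{t\in A}P^\pi(t\vert s)M(t).
\]
\item\label{U2} For \(n\geq\lvert s\rvert\), we have \(\uE^\varphi(g\vert s)=\uE^\varphi\bigl(\sum_{\lvert t\rvert=n}\uE^\varphi(g\vert t)\ind{t}\bigm\vert s\bigr)\).
\item\label{U3} If \(\varphi\) is computable and \(g\) is given by a finite table of rationals, then \(\uE^\varphi(g\vert s)\) is computable, uniformly in these data.
\end{enumerate}

\subsection{{\ML} randomness}
A path is \emph{{\ML} random} for \(\varphi\), or simply \emph{random} for \(\varphi\), if every lower semicomputable test supermartingale for \(\varphi\) is bounded on it.
If \(\varphi\subseteq\psi\), then randomness for \(\varphi\) implies randomness for \(\psi\).
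If \(\omega\) is random for an interval \(I\), then all limit points of its relative frequency of ones lie in \(I\) \cite{CB}; see also \cite[Property~3]{PBC}.

A \emph{{\ML} test} for \(\varphi\) is a computable sequence of effectively open sets \(G_n\) with \(\uP^\varphi(G_n)\leq2^{-n}\).

\begin{theorem}[{\cite[Secs.~6 and~9]{CPB}}]\label{thm:CPB}
Let \(\varphi\) be computable and non-degenerate.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item A path is random for \(\varphi\) if and only if it lies outside \(\bigcap_nG_n\) for every {\ML} test \((G_n)\) for \(\varphi\).
\item There is a \emph{universal} lower semicomputable test supermartingale \(T\) for \(\varphi\): a path \(\omega\) is not random for \(\varphi\) if and only if \(T(\omega_{1:n})\to\infty\).
\end{enumerate}
\end{theorem}

So to make a path random, it is enough to keep \(T\) bounded on infinitely many of its prefixes.

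\section{A finite game}\label{sec:game}
Fix forecasting systems \(\varphi_1,\dots,\varphi_k\) and \(\psi\).
We want to enumerate a set of situations that is small for \(\psi\), but on which supermartingales for the \(\varphi_i\) cannot keep up their joint capital.
It will be convenient to measure this joint capital by the sum of the square roots of the individual capitals.

\subsection{The rules}
Let \(\Delta\) be the set of all \(w\in[0,1]^k\) with \(\sum_iw_i=1\).
The game is played by \emph{Tester} and \emph{Sceptic}, from a situation \(s\) and with a finite horizon \(n\).
In each round, Tester either stops or names a situation \(t\sqsupseteq s\) with \(\lvert t\rvert\leq n\) that is incomparable with all those she has named before.
Sceptic replies with some \(w(t)\in\Delta\).

When Tester has stopped, after naming the partial cut \(A\), we let, for every situation \(r\),
\[
C(r)=\uP^\psi(\cyl{A}\vert r),\qquad
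W_i(r)=\uE^{\varphi_i}\Bigl(\sum_{t\in A}w_i(t)^2\ind{t}\Bigm\vert r\Bigr)^{1/2},\qquad
H(r)=\sum_{i=1}^kW_i(r).
\]
We call \(C(s)\) the \emph{cost} and \(H(s)\) the \emph{height} of the play.
Both \(W_i^2\) and \(W_i\) are supermartingales for \(\varphi_i\).

A pair \((c,b)\) is \emph{attainable} if, from every \(s\) and for some horizon, Tester has a strategy that guarantees \(C(s)\leq c\) and \(H(s)\geq b\).
She can play such strategies one after another from finitely many incomparable situations \(r\).
The values \(C(r)\) and \(W_i(r)\) are then determined by the subgame played from \(r\).

\begin{definition}[Escape]\label{def:escape}
Let \(\pi\subseteq\varphi\) be precise.
We say that \(\varphi\) \emph{escapes from \(\psi\) along \(\pi\)} if for every \(\eta\in(0,1)\) there is some \(\delta>0\) with the following property.
For every situation \(s\), there are a precise system \(\xi\subseteq\varphi\) and a finite partial cut \(A\) of situations following \(s\) such that
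\begin{equation}\label{eq:escape}
\uP^\psi(\cyl{A}\vert s)\leq\eta,\qquad
\sum_{t\in A}P^\xi(t\vert s)\geq1-\eta,\qquad
P^\pi(t\vert s)\geq\delta P^\xi(t\vert s)\text{ for all }t\in A.
\end{equation}
We say that \(\varphi_1,\dots,\varphi_k\) \emph{jointly escape} from \(\psi\) if there are some \(\rho>0\) and a precise system \(\pi\) with values in \([\rho,1-\rho]\) such that
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item each \(\varphi_i\) includes \(\pi\) and escapes from \(\psi\) along \(\pi\);
\item in every situation, some outcome has upper probability at most \(1-\rho\) under \(\psi\).
\end{enumerate}
\end{definition}

\subsection{Tester's strategy}
Here is the combinatorial core of the classification.

\begin{proposition}\label{prop:game}
If \(\varphi_1,\dots,\varphi_k\) jointly escape from \(\psi\), then \((c,b)\) is attainable for all \(c>0\) and \(b<1\).
\end{proposition}

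\noindent The proof rests on a dilemma for Sceptic.
Tester first plays only on the sets that witness the escapes.
If Sceptic shares out his capital in nearly the same way everywhere on these sets, then she can stop, at a small fraction of the full cost.
If he does not, she plays everywhere else too, and the variance adds to the height.

\begin{lemma}\label{lem:probe}
Assume that \(\varphi_1,\dots,\varphi_k\) jointly escape from \(\psi\).
For every \(\eta\in(0,1)\) there is some \(\gamma>0\) such that, whenever \((c,b)\) is attainable with \(0\leq b\leq1\), Tester has a strategy from every situation \(r\) that ends in one of the following outcomes:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item \(C(r)\leq k\eta c\) and \(H(r)\geq b-2\eta\);
\item \(C(r)\leq c\) and \(H(r)\geq b+\gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a \(\delta>0\) that works for \(\eta\) and all \(\varphi_i\) in Definition~\ref{def:escape}, and let \(\gamma=\delta\eta^2/(2k^2)\).
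Let \(\xi_i\) and \(A_i\) witness the escape of \(\varphi_i\) in \(r\).
We may assume that all \(A_i\) are included in the set \(L\) of the situations of some fixed length that follow \(r\).
Indeed, we can let \(\xi_i\) agree with \(\pi\) in all situations that follow an element of \(A_i\), and then replace \(A_i\) by its followers in \(L\); this preserves~\eqref{eq:escape}.

Tester begins by playing a strategy for \((c,b)\) from every \(t\in\bigcup_iA_i\).
After the subgame from \(t\), we have \(H(t)\geq b\), so she can choose numbers \(v_i(t)\) with
\[
0\leq v_i(t)\leq W_i(t)\quad\text{and}\quad\sum_iv_i(t)=b.
\]
Let \(\mu=\sum_i\sum_{t\in A_i}P^{\xi_i}(t\vert r)v_i(t)\).

If \(\mu\geq b-2\eta\), she stops.
Applying~\ref{U1} to each \(W_i\) and \(\xi_i\) gives \(H(r)\geq\mu\).
By~\ref{U2} and subadditivity, \(C(r)\leq c\sum_i\uP^\psi(\cyl{A_i}\vert r)\leq k\eta c\).
This is outcome~(a).

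If \(\mu<b-2\eta\), she also plays a strategy for \((c,b)\) from all remaining \(t\in L\), and chooses the \(v_i(t)\) as before.
Then \(C(r)\leq c\), by~\ref{U2}.
Let \(a_i\) and \(V_i\) be the mean and variance of \(v_i\) under \(P^\pi(\cdot\vert r)\) on \(L\).
Since \(\sum_ia_i=b\leq1\),
\[
\sum_i\sum_{t\in A_i}P^{\xi_i}(t\vert r)\bigl(a_i-v_i(t)\bigr)\geq(1-\eta)b-\mu>\eta.
\]
So for some index \(j\) the inner sum exceeds \(\eta/k\).
By~\eqref{eq:escape} and the Cauchy--Schwarz inequality,
\[
V_j\geq\delta\sum_{t\in A_j}P^{\xi_j}(t\vert r)\bigl(a_j-v_j(t)\bigr)^2\geq\frac{\delta\eta^2}{k^2}.
\]
Now apply~\ref{U1} to \(W_i^2\) and \(\pi\).
As \(a_i^2+V_i\leq1\), we get \(W_i(r)\geq\sqrt{a_i^2+V_i}\geq a_i+V_i/2\) for all \(i\).
Hence \(H(r)\geq b+\gamma\), which is outcome~(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
For \(c>0\), let \(h(c)\) be the supremum of all \(b\in[0,1]\) such that \((c,b)\) is attainable.
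Stopping at once attains \((c,0)\), and naming the starting situation attains \((1,1)\).
So \(h\) is well defined and non-decreasing, and \(h(c)=1\) for \(c\geq1\).
It therefore suffices to prove that \(h((1+\rho)c)=h(c)\) for all \(c>0\).

Assume towards contradiction that \(\kappa=h((1+\rho)c)-h(c)>0\).
Choose \(\eta>0\) with \(k\eta\leq\rho^2\) and \(\eta\leq\rho\kappa/8\), and let \(\gamma\) be given by Lemma~\ref{lem:probe}.
Consider any \(b\in[0,h(c)]\) such that \((c,b)\) is attainable.
The pair \(((1+\rho)c,b+\kappa/2)\) is then attainable too.

From a given situation \(s\), Tester picks an outcome \(x\) with upper probability at most \(1-\rho\) under \(\psi(s)\).
She first plays the strategy of Lemma~\ref{lem:probe} from \(sy\), where \(y=1-x\).
Recall that \(H\) is a supermartingale for \(\pi\), and that \(\pi(s)\) gives both outcomes probability at least \(\rho\).

After outcome~(a), she spends what she has saved, and plays a strategy for \(((1+\rho)c,b+\kappa/2)\) from \(sx\).
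Then
\[
C(s)\leq(1-\rho)(1+\rho)c+k\eta c\leq c
\quad\text{and}\quad
H(s)\geq b+\frac{\rho\kappa}{2}-2\eta\geq b+\frac{\rho\kappa}{4}.
\]
After outcome~(b), she plays a strategy for \((c,b)\) from \(sx\).
Then \(C(s)\leq c\) and \(H(s)\geq b+\rho\gamma\).

So \((c,b+\rho\min\{\kappa/4,\gamma\})\) is attainable.
This improvement does not depend on \(b\), which can be taken arbitrarily close to \(h(c)<1\).
That contradicts the definition of \(h(c)\).
\end{proof}

\section{From the game to paths}\label{sec:paths}
We now let lower semicomputable supermartingales play the part of Sceptic.

\begin{lemma}\label{lem:effective}
Fix a computable system \(\psi\).
There is an algorithm that takes a situation \(s\), rationals \(c>0\) and \(0<B<B'\), a number \(k\), and programs intended to compute systems \(\varphi_1,\dots,\varphi_k\) and to approximate processes \(M_1,\dots,M_k\) from below.
It enumerates a finite set \(A\) of situations following \(s\), such that:
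\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item \(\uP^\psi(\cyl{A}\vert s)\leq c\), whatever these programs do;
\item if the programs work as intended, the \(\varphi_i\) jointly escape from \(\psi\), each \(M_i\) is a supermartingale for \(\varphi_i\), and \(\sum_i\sqrt{M_i(s)}\leq B\), then \(\sum_i\sqrt{M_i(t)}\leq B'\) for some \(t\in A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(D=(B+B')/2\), and find an integer \(q\geq1\) with \(D(1+k/q)\leq B'\).
Restrict Sceptic to the finite set \(\Delta_q\) of points in \(\Delta\) whose coordinates are multiples of \(1/q\).
For each horizon, there are then finitely many strategies for Tester, each with finitely many plays.
Search for a horizon and a strategy from \(s\) all of whose plays satisfy \(C(s)<c\) and \(DH(s)>B\).
By~\ref{U3}, these conditions are semidecidable.

If such a strategy is found, run it as follows.
When it names \(t\), enumerate \(t\) into \(A\).
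Then wait for some \(w\in\Delta_q\) such that, for every \(i\), either \(w_i=0\) or the approximations show that \(M_i(t)>(Dw_i)^2\).
Use this \(w\) as Sceptic's reply.

The resulting play may be incomplete, but it can always be extended to a complete one, whose cost has been checked using \(\psi\) alone.
This proves~(i).

Under the assumptions in~(ii), the search succeeds, by Proposition~\ref{prop:game}.
If the play were completed, then~\ref{U1} would give \(M_i(s)\geq D^2W_i(s)^2\), and therefore \(\sum_i\sqrt{M_i(s)}\geq DH(s)>B\).
So the algorithm waits forever at some \(t\in A\).

Suppose that \(\sum_i\sqrt{M_i(t)}>B'\).
Round each positive \(\sqrt{M_i(t)}/D\) down to the nearest strictly smaller multiple of \(1/q\), and leave zeros unchanged.
The results sum to more than \(B'/D-k/q\geq1\).
Lowering them further gives a suitable \(w\in\Delta_q\), so the wait would end, a contradiction.
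\end{proof}

In the next result, the two sequences of systems need not be uniformly computable.

\begin{theorem}\label{thm:paths}
Let \(\varphi_1,\varphi_2,\dots\) and \(\psi_1,\psi_2,\dots\) be computable non-degenerate forecasting systems.
Assume that \(\varphi_1,\dots,\varphi_k\) jointly escape from \(\psi_j\), for all \(k\) and \(j\).
Then there is a path that is random for every \(\varphi_i\) and for no \(\psi_j\).
\end{theorem}

\begin{proof}
We first build the tests.
Number all possible inputs for the algorithm of Lemma~\ref{lem:effective}, apart from \(c\), effectively as \(e=1,2,\dots\).
Let \(A_{j,e,m}\) be the set it enumerates for \(\psi=\psi_j\), on input \(e\) and with \(c=2^{-e-m}\).
By Lemma~\ref{lem:effective}(i) and~\ref{U2}, \(\uP^{\psi_j}(\cyl{A_{j,e,m}})\leq2^{-e-m}\).
So for each fixed \(j\), the sets
\[
G_{j,n}=\bigcup_{m>n}\bigcup_{e\geq1}\cyl{A_{j,e,m}}
\]
form a {\ML} test for \(\psi_j\).

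Next, we build the path; this need not be done effectively.
Let \(T_i\) be universal for \(\varphi_i\), and let \(j(1),j(2),\dots\) take every positive integer value infinitely often.
Starting from \(s_1=\square\), we construct situations \(s_m\) and positive rationals \(\alpha_m\) such that
\begin{equation}\label{eq:invariant}
\sum_{i<m}\sqrt{\alpha_iT_i(s_m)}\leq1-2^{-m}.
\end{equation}
Given \(s_m\) and \(\alpha_1,\dots,\alpha_{m-1}\), choose \(\alpha_m\) so small that the sum over \(i\leq m\) is at most \(B=1-3\cdot2^{-m-2}\).
Let \(e\) be the number of the input that consists of \(s_m\), this \(B\), \(B'=1-2^{-m-1}\), \(k=m\), and correct programs for the \(\varphi_i\) and for \(M_i=\alpha_iT_i\).
Lemma~\ref{lem:effective}(ii) provides some \(s_{m+1}\in A_{j(m),e,m}\) that satisfies~\eqref{eq:invariant} for \(m+1\).
Since \(c<1\), it is strictly longer than \(s_m\).

Let \(\omega\) be the path through all \(s_m\).
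For \(m>i\) we have \(T_i(s_m)\leq1/\alpha_i\), so \(\omega\) is random for \(\varphi_i\), by Theorem~\ref{thm:CPB}(ii).
And \(\omega\in G_{j,n}\) for all \(j\) and \(n\), so \(\omega\) is not random for any \(\psi_j\), by Theorem~\ref{thm:CPB}(i).
\end{proof}

\section{The forecasts that make a path random}\label{sec:classification}

\subsection{Stationary forecasts}
Let \(\Ic\) be the countable set of all interval forecasts with computable endpoints, other than \(\{0\}\) and \(\{1\}\).
We call a subset of \(\Ic\) \emph{increasing} if it contains every element of \(\Ic\) that includes one of its members.

\begin{theorem}\label{thm:classification}
Let \(\mathcal F\subseteq\Ic\).
There is a path \(\omega\) such that
\[
\mathcal F=\{I\in\Ic\colon\omega\text{ is {\ML} random for }I\}
\]
if and only if \(\mathcal F\) is non-empty and increasing and any two of its members intersect.
\end{theorem}

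\begin{proof}
For necessity, recall that every path is random for \([0,1]\), that randomness is preserved by widening, and that every interval for which \(\omega\) is random contains the limit superior of its relative frequency of ones.

For sufficiency, list the members of \(\mathcal F\) as \(I_1,I_2,\dots\), and those of \(\Ic\setminus\mathcal F\) as \(J_1,J_2,\dots\), with repetitions if needed.
The latter set is non-empty because \(\Ic\) contains disjoint intervals.
By Theorem~\ref{thm:paths}, it suffices to show that \(I_1,\dots,I_k\) jointly escape from every \(J\in\Ic\setminus\mathcal F\).

Finitely many pairwise intersecting intervals have a common point.
Since no \(I_i\) equals \(\{0\}\) or \(\{1\}\), we can find one, say \(p\), in \((0,1)\).
Let \(\pi\) be constantly \(p\).
As \(J\neq[0,1]\), there is some \(\rho>0\) such that \(p\in[\rho,1-\rho]\) and \(\min\{\max J,1-\min J\}\leq1-\rho\).

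Because \(\mathcal F\) is increasing, each \(I_i\) contains some \(p'\notin J\).
By symmetry, we may suppose that \(p'=q+\epsilon\), with \(q=\max J\) and \(\epsilon>0\).
Let \(\xi\) be constantly \(p'\), and write \(S(t)\) for the number of ones in \(t\).
For any \(s\), let
\[
A=\{st\colon\lvert t\rvert=n\text{ and }S(t)\geq n(q+\epsilon/2)\}.
\]
By the weak law of large numbers, the \(P^\xi(\cdot\vert s)\)-probability of \(A\) tends to \(1\) as \(n\to\infty\).
By Hoeffding's lemma \cite{H}, \(t\mapsto\exp\bigl(2\epsilon(S(t)-q\lvert t\rvert)-\epsilon^2\lvert t\rvert/2\bigr)\) is a supermartingale for \(J\).
So~\ref{U1} gives \(\uP^J(\cyl{A}\vert s)\leq\exp(-n\epsilon^2/2)\).
Hence, for any \(\eta\), the conditions~\eqref{eq:escape} hold for some \(n\) that does not depend on \(s\), with \(\delta=\rho^n\).
\end{proof}

\begin{corollary}\label{cor:extreme}
For every computable \(p\in(0,1)\), there is a path that is random for \([0,p]\) and for \([p,1]\), but not for any interval forecast included in \((0,1)\).
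\end{corollary}

\begin{proof}
Let \(\mathcal F\) consist of the elements of \(\Ic\) that include \([0,p]\) or \([p,1]\).
Every interval forecast inside \((0,1)\) is included in a rational one inside \((0,1)\), and that one is not in \(\mathcal F\).
\end{proof}

The computability restriction disappears when we allow for arbitrarily small widenings.
Let \(I^\epsilon=[\min I-\epsilon,\max I+\epsilon]\cap[0,1]\).
As in Ref.~\cite{PBC}, a path is \emph{almost random} for \(I\) if it is random for \(I^\epsilon\) for all \(\epsilon>0\).
We give the set of all interval forecasts the topology of convergence of endpoints.

\begin{corollary}\label{cor:almost}
A set \(\mathcal A\) of interval forecasts is the set of all those for which some given path is almost random if and only if it is non-empty, increasing and closed, and any two of its members intersect.
\end{corollary}

\begin{proof}
For necessity, closedness holds because \(I_n\to I\) implies that \(I_n^{\epsilon/2}\subseteq I^\epsilon\) for large \(n\).
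The other properties follow as before.

For sufficiency, apply Theorem~\ref{thm:classification} to \(\mathcal F=\mathcal A\cap\Ic\), and let \(\omega\) be the resulting path.
For any \(I\) and \(\epsilon>0\), there is some \(J\in\Ic\) with \(I^{\epsilon/2}\subseteq J\subseteq I^\epsilon\).
If \(I\in\mathcal A\), then \(J\in\mathcal F\), so \(\omega\) is random for \(I^\epsilon\).
If \(I\notin\mathcal A\), then \(I^\epsilon\notin\mathcal A\) for small \(\epsilon\), by closedness.
Then \(J\notin\mathcal F\), so \(\omega\) is not random for \(I^{\epsilon/2}\).
\end{proof}

For example, some path is almost random for exactly those intervals that contain \(\half\) and have length at least \(\frac14\).
It has a continuum of minimal intervals, and no smallest one.

\subsection{Non-stationary forecasts}
Theorem~\ref{thm:paths} also tells us when the task of testing a precise system can be divided among imprecise ones.

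\begin{theorem}\label{thm:splitting}
Let \(\pi\) be a computable precise system with values in \([\rho,1-\rho]\), where \(\rho>0\).
Let \(\varphi_1,\varphi_2,\dots\) be computable systems that include \(\pi\), such that the length of the interval \(\varphi_i(s)\) is a function \(\ell_i(\lvert s\rvert)\) of \(\lvert s\rvert\) only.
Then the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item every path that is random for all \(\varphi_i\) is random for \(\pi\);
\item there is some \(i\) such that every path that is random for \(\varphi_i\) is random for \(\pi\);
\item there is some \(i\) such that \(\sum_n\ell_i(n)^2<\infty\).
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (ii) implies (i).

Assume that (iii) holds for \(i\), and let \(T\) be universal for \(\pi\).
For \(p=\pi(s)\) and any \(q\in\varphi_i(s)\), the Cauchy--Schwarz inequality gives
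\[
q\sqrt{T(s1)}+(1-q)\sqrt{T(s0)}\leq\sqrt{T(s)}\Bigl(1+\frac{(q-p)^2}{p(1-p)}\Bigr)^{1/2}.
\]
So \(s\mapsto\sqrt{T(s)}\prod_{n<\lvert s\rvert}(1+\ell_i(n)^2/\rho^2)^{-1/2}\) is a lower semicomputable test supermartingale for \(\varphi_i\).
The product is bounded away from zero, so this process is unbounded wherever \(T\) is.
This proves~(ii).

Finally, assume that (iii) fails.
By Theorem~\ref{thm:paths}, (i) will fail if each \(\varphi_i\) escapes from \(\pi\) along \(\pi\).
Let \(\xi(t)\) be an endpoint of \(\varphi_i(t)\) that lies farthest from \(\pi(t)\).
Since \(\sqrt{pq}+\sqrt{(1-p)(1-q)}\leq1-(p-q)^2/4\), we find for any \(s\) that
\[
a_n:=\sum_{t\sqsupseteq s,\,\lvert t\rvert=n}\sqrt{P^\xi(t\vert s)P^\pi(t\vert s)}\leq\prod_{m=\lvert s\rvert}^{n-1}\Bigl(1-\frac{\ell_i(m)^2}{16}\Bigr)\longrightarrow0.
\]
Let \(\Lambda(t)=P^\xi(t\vert s)/P^\pi(t\vert s)\), and fix \(\eta\in(0,1)\).
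The situations of length \(n\) with \(\Lambda<1/\eta\) have \(P^\xi(\cdot\vert s)\)-probability at most \(a_n/\sqrt\eta\), which is below \(\eta\) for large \(n\).
For such an \(n\), let \(A\) consist of the situations of length at most \(n\) where \(\Lambda\) first reaches \(1/\eta\).
Each step multiplies \(\Lambda\) by at most \(1/\rho\), so \(1/\eta\leq\Lambda\leq1/(\rho\eta)\) on \(A\).
Hence~\eqref{eq:escape} holds with \(\psi=\pi\) and \(\delta=\rho\eta\).
\end{proof}

Systems that alternate between \(\{\half\}\) and \([0,1]\) give back Muchnik's theorem \cite{M}, and the systems \([0,\half]\) and \([\half,1]\) give back the single-sided theorem in Ref.~\cite{BL}.

\section{Single-sided betting and compressibility}\label{sec:rates}
We say that a path is \emph{random on both sides} if it is random for \([0,\half]\) and for \([\half,1]\).
A non-negative process \(M\) is a supermartingale for \([0,\half]\) if and only if
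\begin{equation}\label{eq:sided}
M(s)\geq\frac{M(s0)+M(s1)}{2}\quad\text{and}\quad M(s)\geq M(s0)\quad\text{for all }s.
\end{equation}
For \([\half,1]\), the second condition becomes \(M(s)\geq M(s1)\).

A fair-coin supermartingale is called \emph{\(1\)-sided} if \(M(s1)\geq M(s0)\) for all \(s\), and it then satisfies~\eqref{eq:sided}.
Conversely, if \(M\) satisfies~\eqref{eq:sided}, then replacing each \(M(s1)\) by \(\max\{M(s0),M(s1)\}\) gives a \(1\)-sided supermartingale that dominates \(M\), and that is lower semicomputable if \(M\) is.
The same holds with the outcomes interchanged.
So the paths that are random on both sides are exactly those on which no single-sided lower semicomputable supermartingale succeeds.

Let \(K\) denote prefix-free Kolmogorov complexity \cite{DH}, and let \(\dfc(s)=\lvert s\rvert-K(s)\) be the \emph{deficiency} of \(s\).
We write \(\log\) for the binary logarithm.

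\subsection{Randomness on both sides limits the deficiency}
A single-sided gambler can imitate a small power of any fair-coin supermartingale, provided he adds a small constant bet on his own side.
The constant bets of the two gamblers cancel to first order in the product of their capitals.

Let \(N(\square)=1\), and \(N(s)=\half+2^{\lvert s\rvert-1}\sum_{t\sqsupseteq s}2^{-K(t)}\) for \(s\neq\square\).
By Kraft's inequality, \(N\) is a lower semicomputable fair-coin test supermartingale.
Moreover, \(\log N(s)\geq\max\{\dfc(s),0\}-1\).

\begin{lemma}\label{lem:imitate}
Let \(\half\geq\eta_1\geq\eta_2\geq\dots\geq0\) be a computable sequence.
There are test supermartingales \(M_1\) for \([0,\half]\) and \(M_2\) for \([\half,1]\), lower semicomputable uniformly in this sequence, such that for all \(\omega\) and \(n\), with \(u_k=\log N(\omega_{1:k})\),
\begin{equation}\label{eq:product}
\log\bigl(M_1(\omega_{1:n})M_2(\omega_{1:n})\bigr)\geq2\eta_{n+1}u_n+2\sum_{k=1}^n(\eta_k-\eta_{k+1})u_k-3\sum_{k=1}^n\eta_k^2.
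\end{equation}
\end{lemma}

\begin{proof}
Let \(M_1(\square)=1\).
For \(\lvert s\rvert=k-1\) and \(x\in\{0,1\}\), let
\[
M_1(sx)=M_1(s)\Bigl(\frac{N(sx)}{N(s)}\Bigr)^{\eta_k}\frac{1+(2x-1)\eta_k}{\sqrt{1+\eta_k^2}}.
\]
Define \(M_2\) in the same way, with \(1-2x\) in place of \(2x-1\).

Write \(r_x=N(sx)/N(s)\), so \(r_0+r_1\leq2\).
By the Cauchy--Schwarz inequality, and then by concavity,
\[
\frac{M_1(s0)+M_1(s1)}{2M_1(s)}\leq\Bigl(\frac{r_0^{2\eta_k}+r_1^{2\eta_k}}{2}\Bigr)^{1/2}\leq1.
\]
Also, \(M_1(s0)/M_1(s)\leq2^{\eta_k}(1-\eta_k)\leq(1+\eta_k)(1-\eta_k)\leq1\).
So \(M_1\) satisfies~\eqref{eq:sided}, and \(M_2\) is treated symmetrically.

Collecting powers shows that \(M_i(\omega_{1:n})\) is a computable positive factor times
\[
N(\omega_{1:n})^{\eta_{n+1}}\prod_{k=1}^nN(\omega_{1:k})^{\eta_k-\eta_{k+1}}.
\]
All exponents are non-negative, so \(M_i\) is lower semicomputable.
The two computable factors have product \(\prod_{k\leq n}(1-\eta_k^2)/(1+\eta_k^2)\).
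Since \(\log\frac{1+x}{1-x}\leq3x\) for \(0\leq x\leq\frac14\), we obtain~\eqref{eq:product}.
\end{proof}

\begin{proposition}\label{prop:upper}
Let \(\omega\) be random on both sides.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item \(\limsup_n\dfc(\omega_{1:n})/\sqrt{n\log\log n}\leq5\).
\item If \(d\colon\mathbb N\to\mathbb N_0\) is recursive and non-decreasing, and \(\dfc(\omega_{1:n})\geq d(n)\) for all large \(n\), then \(\sum_nd(n)^2/n^2<\infty\).
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), and each \(j\geq4\), let \(M_1^j\) and \(M_2^j\) be given by Lemma~\ref{lem:imitate} for the constant sequence \(\eta=\sqrt{2^{-j}\log j}\).
The mixtures \(\sum_jj^{-2}M_i^j\) are finite, because \(M_i^j(s)\leq2^{\lvert s\rvert}\).
After raising their initial values to \(1\), they are lower semicomputable test supermartingales, so they are bounded on \(\omega\).
Hence~\eqref{eq:product} gives
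\[
2\eta u_n-3\eta^2n\leq4\log j+O(1),
\]
uniformly in \(j\) and \(n\).
Taking \(j\) with \(2^{j-1}<n\leq2^j\), we find that \(u_n\leq(\frac72+o(1))\sqrt{2^j\log j}\).
As \(\frac72\sqrt2<5\), this proves~(i).

For~(ii), assume that the series diverges.
Let \(D(n)=\min\{d(n),\sqrt n\}\) and \(S_n=\sum_{k\leq n}D(k)^2/k^2\).
Then \(S_n\to\infty\).
This is clear if \(D=d\) eventually.
Otherwise, \(d(n)\geq\sqrt n\) for infinitely many \(n\), and \(S_{2n}-S_n\geq\frac14\) for each of them.

Let \(a_k=D(k)/(24k^2)\) and \(\eta_n=\sum_{k\geq n}a_k\).
We have \(\eta_1\leq\half\) and \(\eta_{n+1}\leq1/(12\sqrt n)\), and this tail bound also shows that the sequence is computable.
The dual form of Hardy's inequality \cite[Thm.~331]{HLP} states that \(\sum_l(\sum_{k\geq l}b_k)^2\leq4\sum_kk^2b_k^2\) for non-negative \(b_k\).
Applied to \(a_1,\dots,a_n\), it gives
\[
\sum_{l\leq n}\eta_l^2\leq8\sum_{k\leq n}k^2a_k^2+2n\eta_{n+1}^2\leq\frac{S_n+1}{72}.
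\]
Now \(u_k\geq-1\) for all \(k\), \(u_k\geq D(k)-1\) for large \(k\), and \(\sum_ka_k<\infty\).
So the right-hand side of~\eqref{eq:product} is at least \(S_n/12-S_n/24-O(1)\).
Hence \(M_1\) or \(M_2\) is unbounded on \(\omega\), a contradiction.
\end{proof}

\subsection{These limits can be reached}
Let \(T_1\) and \(T_2\) be universal for \([0,\half]\) and \([\half,1]\), respectively.
Replacing \(T_i\) by \((1+T_i)/2\), we may assume that \(T_i\geq\half\).
Let
\[
\Phi=\sqrt{T_1}+\sqrt{T_2}.
\]
This is a fair-coin supermartingale with \(\Phi(\square)=2\).
So every situation has followers of every greater length in which \(\Phi\) is no larger.
By Theorem~\ref{thm:CPB}(ii), a path is random on both sides as soon as \(\Phi\leq3\) on infinitely many of its prefixes.

We need a quantitative substitute for Lemma~\ref{lem:probe}.
Given \(\theta\in(0,\half]\), define \(Q_1\), \(Q_2\) and \(R\) on situations of even length by multiplying the following weights over their successive pairs of outcomes:
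\[
\begin{array}{c|ccc}
&00&11&01\text{ or }10\\\hline
Q_1&(1+3\theta)/4&(1-\theta)/4&(1-\theta)/4\\
Q_2&(1-\theta)/4&(1+3\theta)/4&(1-\theta)/4\\
R&1/4&1/4&(1-\theta)/4
\end{array}
\]
From now on, sums over \(t\) range over \(\{0,1\}^{2m}\).
We have \(\sum_tQ_i(t)=1\) and
\begin{equation}\label{eq:weights}
\begin{gathered}
\sum_tR(t)=(1-\theta/2)^m,\qquad
\sum_t4^mQ_i(t)^2=(1+3\theta^2)^m,\\
\sum_t\sqrt{Q_1(t)Q_2(t)}\geq(1-2\theta^2)^m.
\end{gathered}
\end{equation}
For the inequality, note that the sum over a single pair is \(\half\bigl(\sqrt{(1+\theta)^2-4\theta^2}+1-\theta\bigr)\geq1-2\theta^2\).

The next lemma finds a compressible block on which the two gamblers do no better than their averages under \(Q_1\) and \(Q_2\) allow.

\begin{lemma}\label{lem:block}
Let \(\lvert s\rvert=2m\), let \(\theta\in(0,\half]\) be rational, and let \(M_1\) and \(M_2\) be lower semicomputable supermartingales for \([0,\half]\) and \([\half,1]\).
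For each \(t\in\{0,1\}^{2m}\), let \(X(t)\) be a non-empty recursively enumerable set of rational points in \([0,m]^2\), and let \(g(t)\geq0\) be a rational number such that
\[
g(t)\leq Q_1(t)x_1+Q_2(t)x_2\quad\text{for all }x\in X(t).
\]
Assume that a fixed algorithm produces all these data, including approximations of the \(M_i\) from below, from \(s\) and \(O(\log m)\) further bits.
If
\begin{equation}\label{eq:block}
M_1(s)+M_2(s)<\sum_tg(t)-\frac1m,
\end{equation}
then there is some \(t\in\{0,1\}^{2m}\) such that
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item no \(x\in X(t)\) satisfies both \(x_1<M_1(st)\) and \(x_2<M_2(st)\);
\item \(\dfc(stu)\geq\theta m/2-O(\log m)\) for all \(u\) with \(\lvert u\rvert\leq4m\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\beta=m^{-1}(1-\theta/2)^{-m}\).
For any \(r\) of even length at most \(2m\), let
\[
\Lambda_r(x_1,x_2,z)=Q_1(r)x_1+Q_2(r)x_2-\beta R(r)z
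\quad\text{and}\quad
G(r)=\sum_{t\sqsupseteq r}\bigl(g(t)-\beta R(t)\bigr).
\]
We describe a recursive procedure for \emph{visiting} \(r\), which enumerates some of the \(t\sqsupseteq r\).
If the visit ends, it returns a rational triple \(Y^r=(x_1^r,x_2^r,z^r)\) with the following properties:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item \(x_1^r,x_2^r\in[0,m]\), and \(z^r\) is the fraction of the \(t\sqsupseteq r\) that have been enumerated;
\item \(\Lambda_r(Y^r)\geq G(r)\);
\item \(x_i^r\leq M_i(sr)\) for \(i=1,2\).
\end{enumerate}

If \(\lvert r\rvert=2m\), enumerate \(r\).
Wait for some \(x\in X(r)\) with \(x_1<M_1(sr)\) and \(x_2<M_2(sr)\), and return \((x_1,x_2,1)\).

If \(\lvert r\rvert<2m\), first visit \(r00\) and \(r11\), and form
\[
Y=\Bigl(x_1^{r00},\,x_2^{r11},\,\frac{z^{r00}+z^{r11}}{4}\Bigr).
\]
If \(\Lambda_r(Y)\geq G(r)\), return \(Y\).
Property~(c) then holds because \(M_1(sr)\geq M_1(sr00)\) and \(M_2(sr)\geq M_2(sr11)\).

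Otherwise, also visit \(r01\) and \(r10\), and return the average \(Z\) of the four triples.
Properties~(a) and~(c) are clear.
Comparing coefficients with the table of weights shows that
\[
\theta\Lambda_r(Y)+(1-\theta)\Lambda_r(Z)=\sum_{y\in\{0,1\}^2}\Lambda_{ry}(Y^{ry})\geq\sum_{y\in\{0,1\}^2}G(ry)=G(r).
\]
Since \(\Lambda_r(Y)<G(r)\), this gives~(b).

Now visit \(\square\), for which \(G(\square)=\sum_tg(t)-1/m\).
If this visit ended, (b) and~(c) would contradict~\eqref{eq:block}.
So it waits forever at some enumerated \(t\), and this \(t\) satisfies~(i).

To count the enumerated strings, imagine completing the visit by accepting arbitrary points of the sets \(X(\cdot)\) from then on.
Properties~(a) and~(b) do not involve the \(M_i\), so they still hold, and give \(\beta z^\square\leq2m+1/m\).
Hence at most \(3m^24^m(1-\theta/2)^m\) strings are enumerated.
The position of \(t\) among them can be written in \(2m-\theta m/2+O(\log m)\) bits.
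Together with \(s\) and \(u\) written out in full, and \(O(\log m)\) bits for the parameters and lengths, it gives a self-delimiting description of \(stu\).
This proves~(ii).
\end{proof}

\begin{proposition}\label{prop:integral}
Let \(d\colon\mathbb N\to\mathbb N_0\) be non-decreasing, with \(\sum_nd(n)^2/n^2<\infty\).
Then some path \(\omega\) that is random on both sides has \(\dfc(\omega_{1:n})\geq d(n)\) for all large \(n\).
\end{proposition}

\begin{proof}
Let \(m_j=2^{j-1}\), \(\theta_j=2(d(2^{j+2})+j^2)/m_j\) and \(a_j=(1-2\theta_j^2)^{m_j}\).
Since \(d\) is non-decreasing, \(\sum_j2^{-j}d(2^j)^2<\infty\), and therefore \(\sum_j\theta_j^2m_j<\infty\).
So we can choose \(j_0\geq5\) such that \(\theta_j\leq\half\) for all \(j\geq j_0\), and
\begin{equation}\label{eq:budget}
\Bigl(2+\sum_{j\geq j_0}\frac3{m_j}\Bigr)\prod_{j\geq j_0}a_j^{-1}\leq3.
\end{equation}
Start from a situation \(s_{j_0}\) of length \(2^{j_0}\) with \(\Phi(s_{j_0})\leq2\).
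We construct \(s_{j+1}\sqsupseteq s_j\) of length \(2^{j+1}\) such that \(\Phi(s_{j+1})\leq(\Phi(s_j)+3/m_j)/a_j\).
By~\eqref{eq:budget}, all these bounds are at most \(3\).

Given \(s=s_j\), we drop the index \(j\).
Choose multiples \(\sigma_i\) of \(1/m\) with \(\sqrt{T_i(s)}\leq\sigma_i\leq\sqrt{T_i(s)}+1/m\).
Let \(\sigma=\sigma_1+\sigma_2\) and \(B=(\sigma+1/m)/a\), so \(B\leq(\Phi(s)+3/m)/a\leq3\).
We apply Lemma~\ref{lem:block} with \(M_i=T_i/\sigma_i\),
\[
X(t)=\Bigl\{\Bigl(\frac{B^2w^2}{\sigma_1},\frac{B^2(1-w)^2}{\sigma_2}\Bigr)\colon w\in[0,1]\cap\mathbb Q\Bigr\},
\qquad
g(t)=\frac{B^2Q_1(t)Q_2(t)}{\sigma_2Q_1(t)+\sigma_1Q_2(t)}.
\]
The coordinates are at most \(9\sqrt2\leq m\), and \(g(t)\) is the minimum of \(Q_1(t)x_1+Q_2(t)x_2\) over \(w\).
The parameters \(\theta\), \(\sigma_1\) and \(\sigma_2\) take \(O(\log m)\) bits.
By the Cauchy--Schwarz inequality and~\eqref{eq:weights},
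\[
\sum_tg(t)\geq\frac{B^2}{\sigma}\Bigl(\sum_t\sqrt{Q_1(t)Q_2(t)}\Bigr)^2\geq\frac{(\sigma+1/m)^2}{\sigma}>\sigma+\frac1m.
\]
As \(M_1(s)+M_2(s)\leq\sigma\), condition~\eqref{eq:block} holds.

Let \(t\) be given by the lemma, and let \(s_{j+1}=st\).
If \(\Phi(st)>B\), then some rational \(w\in[0,1]\) would satisfy \(Bw<\sqrt{T_1(st)}\) and \(B(1-w)<\sqrt{T_2(st)}\), contrary to part~(i).
So \(\Phi(s_{j+1})\leq B\), as required.

The path \(\omega\) through all \(s_j\) is random on both sides.
For \(2^{j+1}\leq n\leq2^{j+2}\), part~(ii) gives \(\dfc(\omega_{1:n})\geq d(2^{j+2})+j^2-O(j)\), which is at least \(d(n)\) for large \(j\).
\end{proof}

To reach the iterated logarithm, we act only at scales where the gamblers put very little capital at risk.

\begin{proposition}\label{prop:lil}
There is a path \(\omega\) that is random on both sides and satisfies
\[
\limsup_{n\to\infty}\frac{\dfc(\omega_{1:n})}{\sqrt{n\log\log n}}\geq\frac1{22}.
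\]
\end{proposition}

\begin{proof}
It suffices to prove the following claim.
For any rational \(\epsilon\in(0,1)\) and any \(r\) with \(\Phi(r)\leq3\), there are arbitrarily long \(r'\sqsupseteq r\) such that \(\Phi(r')\leq\Phi(r)+\epsilon\) and \(\dfc(r')\geq\frac1{22}\sqrt{n\log\log n}\), where \(n=\lvert r'\rvert\).
Indeed, using it successively with \(\epsilon=\half,\frac14,\dots\), starting from \(\square\), keeps \(\Phi\) below \(3\).

Extend \(r\) to a length that is a power of two, without increasing \(\Phi\).
Then repeatedly double the length, each time choosing a follower that minimises \(\Phi\).
Along the way \(\Phi\) does not increase, and it stays positive.
Since \(\sum_j1/j=\infty\), we meet, for arbitrarily large \(j\), a situation \(s\) of length \(2m=2^j\) such that
\[
\Phi(s)\leq\Phi(r)\quad\text{and}\quad\Phi(st)\geq\Phi(s)-\frac1j\text{ for all }t\in\{0,1\}^{2m}.
\]

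Fix such an \(s\), with \(j\) large.
Let \(h\) be a multiple of \(1/j\) with \(\Phi(s)-2/j\leq h<\Phi(s)-1/j\).
Given \(s\) and \(h\), we can find by search, for every \(t\), rationals \(v_i(t)\) with
\[
0\leq v_i(t)<\sqrt{T_i(st)}\quad\text{and}\quad v_1(t)+v_2(t)=h.
\]
Under the uniform distribution on \(\{0,1\}^{2m}\), let \(a_i\) be the mean of \(v_i\), and let \(V\) be the common variance of \(v_1\) and \(v_2\).
By~\ref{U1}, and because \(v_i\leq3\), we have \(\sqrt{T_i(s)}\geq\sqrt{a_i^2+V}\geq a_i+V/6\).
Adding these inequalities gives \(\Phi(s)\geq h+V/3\), so \(V\leq6/j\).

Let \(\theta\) be the largest multiple of \(1/m\) with \(\theta^2m\leq(\ln j)/20\).
We apply Lemma~\ref{lem:block} with \(M_i=\sqrt{T_i}\) and
\begin{align*}
X(t)&=\bigl\{\bigl(v_1(t)+\epsilon w,\,v_2(t)+\epsilon(1-w)\bigr)\colon w\in[0,1]\cap\mathbb Q\bigr\},\\
g(t)&=Q_1(t)v_1(t)+Q_2(t)v_2(t)+\epsilon\min\{Q_1(t),Q_2(t)\}.
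\end{align*}
For large \(j\), the parameters \(h\), \(\theta\) and \(\epsilon\) take \(O(\log m)\) bits.
Two applications of the Cauchy--Schwarz inequality, together with~\eqref{eq:weights}, give
\begin{gather*}
\Bigl\lvert\sum_tQ_i(t)v_i(t)-a_i\Bigr\rvert\leq\sqrt V(1+3\theta^2)^{m/2}\leq\sqrt6\,j^{-17/40},\\
\sum_t\min\{Q_1(t),Q_2(t)\}\geq\half\Bigl(\sum_t\sqrt{Q_1(t)Q_2(t)}\Bigr)^2\geq\half e^{-8\theta^2m}\geq\half j^{-16/40}.
\end{gather*}
So for large \(j\),
\[
\sum_tg(t)\geq h-2\sqrt6\,j^{-17/40}+\frac\epsilon2j^{-16/40}>h+\frac2j+\frac1m\geq\Phi(s)+\frac1m,
\]
which is~\eqref{eq:block}.

Let \(t\) be given by the lemma, and let \(r'=st\).
The two numbers \(M_i(st)-v_i(t)\) are positive, so by part~(i) their sum is at most \(\epsilon\).
Hence \(\Phi(r')\leq h+\epsilon\leq\Phi(r)+\epsilon\).
By part~(ii), with \(n=4m=2^{j+1}\),
\[
\dfc(r')\geq\frac{\theta m}{2}-O(\log m)=\Bigl(\sqrt{\frac{\ln2}{320}}-o(1)\Bigr)\sqrt{n\log\log n}.
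\]
As \(\sqrt{(\ln2)/320}>\frac1{22}\), this proves the claim.
\end{proof}

Propositions~\ref{prop:upper}, \ref{prop:integral} and~\ref{prop:lil} together give our second main result.

\begin{theorem}\label{thm:rates}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item The quantity
\[
\limsup_{n\to\infty}\frac{n-K(\omega_{1:n})}{\sqrt{n\log\log n}}
\]
is at most \(5\) for every path \(\omega\) that is random on both sides, and at least \(\frac1{22}\) for some such path.
\item Let \(d\colon\mathbb N\to\mathbb N_0\) be recursive and non-decreasing.
There is a path \(\omega\) that is random on both sides and has \(K(\omega_{1:n})\leq n-d(n)\) for all large \(n\) if and only if \(\sum_nd(n)^2/n^2<\infty\).
\end{enumerate}
\end{theorem}

The effective Hausdorff dimension of \(\omega\) equals \(\liminf_nK(\omega_{1:n})/n\) \cite{Ma}.
So part~(i) answers the question in Refs.~\cite{BL,BL2}.

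\begin{corollary}
On every path of effective Hausdorff dimension less than one, some single-sided lower semicomputable supermartingale succeeds.
\end{corollary}

\section{Conclusion and future work}
{\ML} randomness does not assign one imprecise probability to each path.
It assigns a family of intervals, and for computable non-degenerate intervals this family is constrained only by monotonicity and the law of large numbers.
In this respect it differs completely from computable, Schnorr and weak {\ML} randomness.
Yet, when measured by compressibility, the failure for the basic pair \([0,\half]\) and \([\half,1]\) is small, and confined to the scale of the fluctuations of a random walk.

Several questions remain open.
We have found the order in the law of the iterated logarithm, but not its optimal constant.
For intervals with non-computable endpoints, we have classified almost randomness, but not randomness itself.
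Theorem~\ref{thm:splitting} has a precise target, and we do not know the corresponding criterion for imprecise non-stationary ones.
Finally, Theorem~\ref{thm:rates} bounds the complexity of paths that are random on both sides, but does not characterise them.
A characterisation of randomness for interval forecasts in terms of Kolmogorov complexity, as suggested in Ref.~\cite{CPB}, is still to be found.

\end{document}
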